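# The exact width of the transition region at the onset of chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** At the Feigenbaum point $\mu_\infty$ of the logistic map, the ensemble-averaged sensitivity and the associated generalized entropies grow polynomially in time. We determine the parameters $\mu$ for which this critical behavior survives up to time $t$. The region has width of exact order $t^{-\nu}$ on both sides of $\mu_\infty$, where $\nu=\log_2\delta=2.223\ldots$ and $\delta$ is Feigenbaum's constant. This follows from two-sided bounds valid at all times and for all $1<\mu\le2$, periodic windows included. The result covers the Tsallis, Abe and Kaniadakis entropies at the exponents found numerically. The Pesin-like identity in Tsallis' form holds, up to a bounded error, both inside and outside the region.

## I. Introduction

The Lyapunov exponent of the logistic map $f_\mu(x)=1-\mu x^2$ vanishes at the period-doubling accumulation point $\mu_\infty=1.401155\ldots$ Tsallis, Plastino and Zheng [1] proposed to describe this point by deforming the logarithm, both in the sensitivity $\xi$ and in the entropy. Añaños and Tsallis [2] averaged the two quantities over uniform initial conditions. They found numerically a common linear growth when the deformed logarithm behaves as $\xi^\alpha$ with $\alpha\approx0.64$.

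Coraddu, Lissia and Tonelli [3], following [4], studied a two-parameter family of logarithms and obtained $0.644\le\alpha\le0.657$. They also asked how far from $\mu_\infty$ this description remains valid. From simulations at nine values of $\mu$ they estimated a range of $0.07\%$ for $t<30$ and of $0.03\%$ for $t<80$.

At $\mu_\infty$, Grassberger and Scheunert [5] described a typical orbit as passing through successive levels of the cascade, and estimated $\langle\xi\rangle$ and $\langle\log\xi\rangle$. Grassberger [6] pointed out that the Pesin-like identity for narrow ensembles follows from linearization, and that the fractional moments $\langle\xi^\alpha\rangle$ are hard to estimate.

Away from $\mu_\infty$, renormalization suggests the time scale $|\mu-\mu_\infty|^{-1/\nu}$. This scale underlies the Huberman–Rudnick law for the envelope of the Lyapunov exponent [7], and related arguments have been applied to sums of iterates [8]. The exponent $\nu$ is therefore the expected one. Scaling alone, however, does not control $\langle\xi^\alpha\rangle$. This average is dominated by rare orbits, and above $\mu_\infty$ there is a dense set of periodic windows in which almost every orbit is stable. We know of no earlier bound on it that is uniform in $\mu$ and $t$.

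The objective of this work is to prove such bounds and to obtain from them the width of the transition region. From earlier work we use the hyperbolicity of renormalization [9–11], the level picture of [5] and Feigenbaum's presentation functions [12]. The new ingredients are explicit bounds on all the renormalized maps and an expansion of $\langle\xi^\alpha\rangle$ that is controlled at each individual time.

## II. Statistical description

Let $\xi(t)=|Df_\mu^t(x)|$, let $\langle\cdot\rangle$ be the uniform average over $[-1,1]$, and put
$$M_\mu(t)=\langle\xi(t)^\alpha\rangle .$$
The logarithms of [3] are
$$\widetilde{\log}\,\xi=\frac{\xi^\alpha-\xi^{-\beta}}{\alpha+\beta},$$
where we take $0<\alpha<1$ and $0\le\beta<1$. Tsallis' case is $\beta=0$.

Divide $[-1,1]$ into $W$ equal cells, and let $p_{ij}$ be the fraction of cell $i$ that lies in cell $j$ after $t$ steps. The entropy, averaged over the initial cell, is
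$$\frac1W\sum_{i,j}\frac{p_{ij}^{1-\alpha}-p_{ij}^{1+\beta}}{\alpha+\beta}.$$
We write $S_\mu(t)$ for any limit point of this quantity as $W\to\infty$. The following is an averaged form of the observation in [6].

**Proposition.** For all $0<\mu\le2$ and all $t$,
$$M_\mu(t)-1\le(\alpha+\beta)S_\mu(t)\le M_\mu(t)+2. \tag{1}$$

*Proof.* Let $l_i$ and $L_i$ be the minimum and maximum of $\xi(t)$ on cell $i$. The image of this cell meets at most $L_i+2$ cells, so Hölder's inequality gives $\sum_jp_{ij}^{1-\alpha}\le L_i^\alpha+2$. If $l_i>0$, then $p_{ij}\le1/l_i$. Hence $\sum_jp_{ij}^{1-\alpha}\ge l_i^\alpha$ in all cases. Also $0\le\sum_jp_{ij}^{1+\beta}\le1$. The averages of $l_i^\alpha$ and $L_i^\alpha$ over $i$ are Darboux sums for $M_\mu(t)$. ∎

For $\beta=0$, Eq. (1) gives $0\le S_\mu-\langle\widetilde{\log}\,\xi\rangle\le3/\alpha$ at every parameter. The transition region must therefore be identified through the growth law, since the identity itself never fails.

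For $\beta>0$ the identity does fail at superstable parameters. If $0$ has period $P$ and $t>(j-1)P$, then $\xi(t)=O(|x|^{2^j-1})$ near $0$. Thus $\langle\xi^{-\beta}\rangle=\infty$ once $(2^j-1)\beta\ge1$. The entropy is governed by $M_\mu$ for every $\beta$.

## III. Width of the transition region

Put
$$\varepsilon=\mu-\mu_\infty,\qquad s=t|\varepsilon|^{1/\nu},\qquad \mathcal R=\frac{M_\mu(t)}{M_{\mu_\infty}(t)}.$$
The letters $c,C$ denote positive constants that depend only on $\alpha$ and may change from line to line. We write $A\asymp B$ for $cB\le A\le CB$.

**Theorem.** Let $3/5\le\alpha<1$. For all $1<\mu\le2$ and all $t\ge1$:

1. if $s\le1$, then $|\log\mathcal R|\le Cs^\nu$;
2. if $\mu>\mu_\infty$, then $c\,e^{cs}\le\mathcal R\le Ce^{Cs}$;
3. if $\mu<\mu_\infty$, then $c\,e^{-Cs}\le\mathcal R\le C(1+s)^{-c}$.

Moreover, $ct^c\le M_{\mu_\infty}(t)\le Ct^C$, and $M_\mu(t)$ is bounded in $t$ for each $\mu<\mu_\infty$.

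**Corollary.** Fix a tolerance $0<\eta\le1/2$. Let $\Delta^\pm(t)$ be the distance from $\mu_\infty$ to the set of parameters above (below) it where $|\mathcal R-1|\ge\eta$. For all large $t$,
$$c\,\eta\,t^{-\nu}\le\Delta^\pm(t)\le C\,t^{-\nu}.$$
The same holds with $\mathcal R$ replaced by $S_\mu(t)/S_{\mu_\infty}(t)$, for every $\beta$.

The lower bound in the Corollary follows from part 1, and the upper bound from parts 2 and 3. The entropy statement follows from Eq. (1), since $M_{\mu_\infty}(t)\to\infty$. The rest of this section proves the Theorem.

### A. Renormalization

Set $F_0=f_\mu$. Given $F_j(x)=\phi_j(x^2)$ with $\phi_j(0)=1$, put $\sigma_j=-F_j(1)$, and let $p_j$ be the fixed point in $(0,1)$. If $0<\sigma_j\le p_j$, define
$$F_{j+1}(x)=-\sigma_j^{-1}F_j^2(\sigma_jx).$$
Let $n=n(\mu)$ be the first level at which this condition fails.

The map $F_j$ acts on $[-\ell_j,\ell_j]$, where $-\ell_j$ is a fixed point. Explicitly,
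$$\ell_0=\frac{1+\sqrt{1+4\mu}}{2\mu},\qquad \ell_{j+1}=\frac{p_j}{\sigma_j}.$$
Each $\phi_j$ is decreasing. It is composed of affine maps and monotone branches of quadratic maps, so its Schwarzian derivative is nonpositive. The *minimum principle* applies: $|F_j'|$ has no positive local minimum [13].

We use two standard facts.

**(R1)** We have $n(\mu_\infty)=\infty$. For $\varepsilon\ne0$ we have $\delta^n|\varepsilon|\asymp1$, with $\sigma_n\le0$ if $\varepsilon<0$ and $\sigma_n>p_n$ if $\varepsilon>0$.

Indeed, $n\ge k\ge1$ holds exactly between the superstable parameter of period $2^k$ and the $k$-th band-merging parameter. Both lie at distance $\asymp\delta^{-k}$ from $\mu_\infty$, by the Universality and Self-Similarity Theorems of [10].

**(R2)** At $\mu_\infty$, the maps $F_j$ converge exponentially, on a complex neighborhood of $[-1,1]$, to the fixed point $g$ of renormalization [10]. Its scale factor satisfies $0.3995<\sigma<0.3996$ [9]. There is $c_1>0$ such that $\delta^j|\varepsilon|\le c_1$ implies $j<n$ and $\|\partial_\mu\phi_j\|_{C^1[0,1]}\le C\delta^j$.

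The last bound is a consequence of hyperbolicity. An $m$-th iterate of renormalization is analytic on a Banach space of holomorphic maps, and $g$ is hyperbolic there with the single, simple unstable eigenvalue $\delta^m$ ([10]; [11], Theorem 2.4). In an adapted norm, each application multiplies $\|\partial_\mu F_j\|$ by at most $\delta^m(1+C\|F_j-g\|)$. Inductively, these distances have a bounded sum as long as $\delta^j|\varepsilon|\le c_1$.

### B. Explicit bounds

Put $N_j=-\phi_j''/\phi_j'$ and $u_j(X)=\phi_j(\sigma_j^2X)$. Concavity is known for the fixed point $g$ (see the introduction of [11]). We need a quantitative version at every level and every parameter.

**Lemma 1.** For $j<n$:

- (a) $0\le N_j(X)\le2/(3+X)$ on $[0,1]$, and $F_j$ is concave on $[-1,1]$.
- (b) $\sigma_j<0.544$, $\;1/2<p_j<0.62$ and $|F_j'(p_j)|>1.08$.
- (c) $0\le N_{j+1}\le-u_j'/u_j$ on $[0,\ell_{j+1}^2]$.
- (d) $\sigma_j>1/5$ if $\sigma_{j+1}>0$, and $\sigma_j<0.45$ if $j+1<n$.

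*Proof.* We drop the index $j$ and mark level $j+1$ with a tilde. The Schwarzian condition reads $N'\ge-N^2/2$. If $N\ge0$, it integrates to
$$N(X')\ge\frac{N(X)}{1+N(X)(X'-X)/2}\qquad(X\le X'). \tag{2}$$
Hence the bound in (a) follows from $N\ge0$ and $N(1)\le1/2$. Concavity then follows from $F''=2\phi'\,(1-2x^2N)$. At level $0$ we have $N=0$. We assume (a) at level $j$ and proceed by induction.

*Proof of (b).* On $[0,1]$, the function $|\phi'|$ is nonincreasing and $(3+X)^2|\phi'|$ is nondecreasing. Since $\int_0^1|\phi'|=1+\sigma$,
$$1-(1+\sigma)\frac{4X}{3+X}\le\phi(X)\le1-(1+\sigma)X,\qquad|\phi'|\le\tfrac43(1+\sigma). \tag{3}$$
The upper bound on $\phi$ uses only convexity. Together with $\sigma\le F(\sigma)$ it gives $\sigma+\sigma^2+\sigma^3\le1$, so $\sigma<0.544$. It also gives $p\le1-p^2$, so $p<0.62$. The lower bound gives $F(1/2)>1/2$, so $p>1/2$. Finally,
$$1-p=\int_0^{p^2}|\phi'|\le\tfrac13p^2(3+p^2)|\phi'(p^2)|,$$
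so $|F'(p)|\ge6(1-p)/[p(3+p^2)]>1.08$.

*Proof of (c).* Write $X_0=\sigma^2X\in[0,p^2]$ and $u=\phi(X_0)\in[p,1]$. Then
$$|\tilde\phi'(X)|=2\sigma u\,|\phi'(u^2)\phi'(X_0)|, \tag{4}$$
$$\tilde N(X)=\sigma^2\Big[N(X_0)+|\phi'(X_0)|\Big(\frac1u-2uN(u^2)\Big)\Big].$$
By (a), $2u^2N(u^2)\le1$, so $\tilde N\ge0$.

For the upper bound we need $N(X_0)\le2u|\phi'(X_0)|N(u^2)$. By (b) and convexity, $|\phi'|\ge1/(2p)$ on $[0,p^2]$. Therefore $2u|\phi'(X_0)|\ge u/p$ and $p^2-X_0\le2p(u-p)$. The latter gives
$$u^2-X_0\le(u-p)(u+3p)\le3(u-p).$$
Since $N\le2/3$, Eq. (2) yields $N(u^2)\ge N(X_0)/(1+u-p)\ge N(X_0)\,p/u$. This is the required inequality.

*Proof of (d).* Put $u_*=F(\sigma)\ge\sigma$, so that $\sigma\tilde\sigma=\phi(u_*^2)$. If $\tilde\sigma>0$, Eq. (3) gives $(1+\sigma)u_*^2<1$. If also $\sigma\le1/5$, Eq. (3) gives $u_*\ge1-0.32\sigma$. Then $(1+\sigma)u_*^2\ge(1+\sigma)(1-0.64\sigma)>1$, a contradiction.

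Now let $j+1<n$. Since $\tilde\phi$ is convex, $\tilde\sigma<0.544$ as in (b). Convexity of $\phi$ gives $(1-u_*)/\sigma^2\ge(1-\sigma\tilde\sigma)/u_*^2$, so
$$\sigma^2(1-0.544\sigma)\le u_*^2(1-u_*)\le4/27.$$
The left side is increasing in $\sigma$ and exceeds $0.152$ at $\sigma=0.45$. Hence $\sigma<0.45$.

*Closing the induction.* Still with $j+1<n$, suppose that $u_*<2/3$. Then
$$0.245>\sigma\tilde\sigma>\phi(4/9)\ge1-\tfrac{16}{31}\cdot1.45>0.25,$$
which is false. By (c) and convexity, $\tilde N(1)\le(1-u_*)/u_*\le1/2$. Thus (a) holds at level $j+1$. ∎

### C. Sum over histories

Rescale by setting
$$G_j(y)=F_j(\ell_jy)/\ell_j=\varphi_j(y^2),\qquad a_j=p_j/\ell_j,\qquad v_j=1/\ell_j.$$
Then $G_j(\pm1)=-1$ and $G_j^2(a_jy)=-a_jG_{j+1}(y)$. Lemma 1 gives the following bounds, uniformly in $\mu$ and $j$.

- For $j\le n$, we have $|\varphi_j'|\asymp1$ and $|\varphi_j''|\le C$ on $[0,1]$. Indeed, (c) bounds $\varphi_j''/\varphi_j'$, and $1\le\varphi_j(0)-\varphi_j(1)\le2$.
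- If $\sigma_j>0$, then $\ell_j\asymp1$. For $j<n$, we have $c\le a_j<0.62$ and $v_j-a_j\ge c$.
- For $j\le n$, we have $|G_j'(1)|>1.08^2$. For $j<n$, the minimum principle gives $|G_j'|>1.08$ on $[a_j,1]$.

For $j<n$, let $\psi_j:[-a_j,1]\to[a_j,1]$ be the inverse of $-G_j$. A *letter* $e$ is either $0$, with $m(e)=0$, or a pair $(m,\pm)$ with $m=m(e)\ge1$. For $y,Y\in[0,1]$ define
$$h_{j,0}(y)=a_jy,\qquad h_{j,(m,\pm)}(y)=\psi_j^m(\pm a_jy),$$
$$\chi_{j,0}(Y)=a_j^2Y,\qquad\chi_{j,1}(Y)=\varphi_j(a_j^2Y)^2.$$
The images of the $h_{j,e}$ tile $[0,1)$, according to the time $m(e)$ needed to enter $[-a_j,a_j]$. The $\chi_{j,b}$ are the presentation functions of [12].

Put $q_{j,r}(y)=[G_j^r(y)]^2$. If $r=m(e)+b+2r'$ with $b\in\{0,1\}$ and $r'\ge0$, then
$$q_{j,r}\circ h_{j,e}=\chi_{j,b}\circ q_{j+1,r'}. \tag{5}$$

A *word* of length $k\le n$ is a sequence $w=(e_0,b_0,\dots,e_{k-1},b_{k-1})$. With $m_j=m(e_j)$, define
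$$d(w)=\sum_{j<k}2^j(m_j+b_j),$$
$$h_w=h_{0,e_0}\circ\dots\circ h_{k-1,e_{k-1}},\qquad\chi_w=\chi_{0,b_0}\circ\dots\circ\chi_{k-1,b_{k-1}}.$$

Let $D_w=h_w^{-1}[0,v_0]$. Since $v_j=h_{j,(1,+)}(v_{j+1})$, there are three cases, and they do not depend on $\mu$:

- $D_w=[0,v_k]$ if all letters are $(1,+)$;
- $D_w=[0,1]$ if the first other letter is $0$ or $(1,-)$;
- $D_w$ has measure zero otherwise, and we discard $w$.

Fix $\tau=t-1$. Let $\mathcal W_k$ be the set of remaining words of length $k$ with $d(w)\equiv\tau\pmod{2^k}$, and put $r(w)=(\tau-d(w))/2^k$. For $w\in\mathcal W_j$ with $r=r(w)\ge0$, define
$$I_w(A)=\int_A|Dh_w|^{1-\alpha}\,|D\chi_w\circ q_{j,r}|^\alpha\,|Dq_{j,r}|^\alpha\,dy.$$
Put $I_w=0$ if $r(w)<0$.

We have $M_\mu(t)=\ell_0(\mu\ell_0)^\alpha\int_0^{v_0}|Dq_{0,\tau}|^\alpha dy$. Split this integral into tiles and apply Eq. (5) to those with $m\le r$. At level $j$, the other tiles fill $\psi_j^r[a_j,1]$. After $k$ steps we obtain the exact expansion
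$$\frac{M_\mu(t)}{\ell_0(\mu\ell_0)^\alpha}=\sum_{w\in\mathcal W_k}I_w(D_w)+\sum_{j<k}\sum_{w\in\mathcal W_j}I_w\big(D_w\cap\psi_j^{r(w)}[a_j,1]\big). \tag{6}$$

**Lemma 2.** The maps $h_w$ and $\chi_w$ have uniformly bounded distortion. If $w$ has length $k$ and $\delta^k|\varepsilon|\le c_1$, then
$$\big|\partial_\mu\log|Dh_w|\big|+\big|\partial_\mu\log|D\chi_w|\big|\le C\sum_{j<k}\delta^j(1+m_j)\le C\delta^k\big(1+2^{-k}d(w)\big). \tag{7}$$

*Proof.* The maps $y\mapsto a_jy$ and $\psi_j$ are uniform contractions. In the unscaled variables, $\chi_{j,b}$ is $\sigma_j^2X$ or $u_j(X)^2$. For $j<n-1$ its derivative there is at most $\frac83\sigma_j^2(1+\sigma_j)<0.8$ in modulus. The maps $\chi_{n-1,b}$ have bounded derivative. Thus all the compositions contract exponentially. Each factor has a uniformly Lipschitz log-derivative, so a geometric series bounds the distortion.

Next, $\varphi_{j+1}(Y)=-\phi_j(\phi_j(p_j^2Y)^2)/p_j$. By (R2), each factor of level $j$ and its log-derivative therefore have $\mu$-derivative $O(\delta^j)$. A displacement produced by one factor is damped exponentially by the factors applied after it. So each of the $O(1+m_j)$ factors of level $j$ contributes $O(\delta^j)$. The last inequality in Eq. (7) uses $\delta>2$. ∎

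Define
$$\omega(w)=|Dh_w(0)|^{1-\alpha}|D\chi_w(0)|^\alpha,\qquad Z_k=\sum_{w\in\mathcal W_k}\omega(w),\qquad\tau_k=\lfloor\tau/2^k\rfloor,$$
$$E_k(r)=\int_0^1|Dq_{k,r}|^\alpha dy,\qquad E_k^-(r)=\int_0^{v_k}|Dq_{k,r}|^\alpha dy.$$

**Lemma 3.** We have $Z_0=1$ and $Z_{k+1}\asymp Z_k$. There is an integer $r_0\ge1$, depending only on $\alpha$, such that for $k\le n$ and $\tau_k\ge r_0$,
$$cZ_k\min_{\tau_k-r_0\le r\le\tau_k}E_k^-(r)\le M_\mu(t)\le CZ_k\Big(1+\max_{r\le\tau_k}E_k(r)\Big). \tag{8}$$
If $\delta^k|\varepsilon|\le c_1$, then $Z_k(\mu)\asymp Z_k(\mu_\infty)$.

*Proof.* Put $\theta=1.08^{-(1-\alpha)}$. Given $w\in\mathcal W_k$ and a letter $e$, exactly one bit $b$ satisfies the congruence at level $k+1$. Lemma 2 gives $\omega(web)\le C\theta^{m(e)}\omega(w)$. The letter $0$ is always allowed, and $\omega(w0b)\ge c\,\omega(w)$. Hence $Z_{k+1}\asymp Z_k$.

Define the *carry* $\kappa(w)=\lfloor d(w)/2^k\rfloor=\tau_k-r(w)$, and put
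$$V_k=Z_k^{-1}\sum_{w\in\mathcal W_k}\omega(w)\theta^{-\kappa(w)}.$$
Since $\kappa(web)\le(\kappa(w)+m(e)+1)/2$, Jensen's inequality gives
$$V_{k+1}\le CZ_k^{-1}\sum_w\omega(w)\theta^{-\kappa(w)/2}\sum_e\theta^{m(e)/2}\le CV_k^{1/2}.$$
As $V_0=1$, the $V_k$ are uniformly bounded. So for a suitable $r_0$, words with $\kappa(w)\le r_0$ carry at least half of $Z_k$.

Keeping only these words in Eq. (6) gives the lower bound in Eq. (8). Applying Eq. (7) to them, at each of the two parameters in turn, gives $Z_k(\mu)\asymp Z_k(\mu_\infty)$.

For the upper bound, the first sum in Eq. (6) is at most $CZ_k\max_{r\le\tau_k}E_k(r)$. In the second sum, $q_{j,r}(\psi_j^r(z))=z^2$, so each term is at most $C\omega(w)\theta^{r(w)}$. Since $\tau_j\ge2^{k-j}$, that sum is at most
$$C\sum_{j<k}Z_jV_j\theta^{\tau_j}\le CZ_k\sum_{i\ge1}C^i\theta^{2^i}\le CZ_k.\qquad∎$$

We also need the crude bounds
$$E_k(r)\le C^{r+1}\quad(k\le n),\qquad E_k^-(r)\ge C^{-r-1}\quad(k<n). \tag{9}$$
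The first is immediate. The second holds because $|Dq_{k,r}(a_k)|\ge c$ at the repelling fixed point $a_k<v_k$, while $|D^2q_{k,r}|\le C^{r+1}$.

### D. The critical curve and the last level

The hypothesis $\zeta:=1-\alpha\le2/5$ enters only in the next two lemmas.

**Lemma 4.** At $\mu_\infty$ there is $\rho>1$ such that $Z_{k+i}\ge c\rho^iZ_k$ for all $k,i\ge0$.

*Proof.* Extend each word by the letter $0$ and then by arbitrary letters. The bits are fixed by $\tau$. For either bit, $|D\chi_{j,b}|\ge a_j^2$, because $|D\chi_{j,1}|\ge a_j^2|G_j'(a_j)|$ by convexity. Hence
$$Z_{k+i}\ge cZ_k\prod_{k<j<k+i}\rho_j,\qquad\rho_j=a_j^{2\alpha}\inf_y\sum_e|Dh_{j,e}(y)|^\zeta.$$
The map $\psi_j^m$ has positive Schwarzian, so $\log D\psi_j^m$ is convex. Thus $\sum_\pm D\psi_j^m(\pm a_jy)^\zeta\ge2D\psi_j^m(0)^\zeta$. With $\Lambda_j=\max_{[a_j,1]}|G_j'|$, this gives
$$\rho_j\ge a_j^{2-\zeta}\Big[1+\frac{2\psi_j'(0)^\zeta}{1-\Lambda_j^{-\zeta}}\Big].$$
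By (R2), it suffices to show that the right side exceeds $1$ for $g$, which inherits the convexity and concavity in Lemma 1.

For $g$ we have $a=\sigma$, and Eq. (4) at $X=0$ gives $|g'(1)|=1/\sigma$. Concavity gives $\psi'(0)\ge\sigma$. Equation (3) gives $p<0.561$. Concavity of $g$ on $[0,1]$ and convexity of $\phi$ then give $\Lambda\le\ell|g'(1)|=p/\sigma^2<e^{1.26}$. Using $2/(1-e^{-x})\ge1+2/x$, the right side is at least
$$\sigma^2\Big[\sigma^{-\zeta}+\frac2{1-\Lambda^{-\zeta}}\Big]\ge\sigma^2\Big[2+0.9\zeta+\frac2{1.26\,\zeta}\Big].$$
The last bracket decreases on $0<\zeta\le2/5$ and exceeds $6.32$ at $\zeta=2/5$. Since $\sigma^{-2}<6.27$, the claim follows. ∎

**Lemma 5.** If $\varepsilon>0$, then $E_n^-(r)\ge c\,e^{cr}$. If $\varepsilon<0$, then $E_n(r)\le C$.

*Proof for $\varepsilon>0$.* Write $F=F_n$, $\phi=\phi_n$ and $p=p_n$. Here $\ell_n\asymp1$, so we may work in the unscaled variable. Also $c\le p<0.62$, because $\phi$ is convex with bounded derivative.

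The function $-F$ has slope $0$ at $0$, and slope greater than $1$ at its fixed point $\ell_n$. The minimum principle then gives $-F(x)\le x$ on $[0,\ell_n]$. In particular $\phi(1)\ge-1$.

We claim that
$$\int_X^1|\phi'|\ge\tfrac{13}{18}(1-X)|\phi'(X)|\qquad(0\le X\le1). \tag{10}$$
This is trivial if $n=0$. Otherwise put $u=u_{n-1}$. By Lemma 1(c), $|\phi'|/u$ is nondecreasing, so it suffices to show that the mean of $u$ on $[X,1]$ is at least $\frac{13}{18}u(X)$.

By convexity, this mean is at least the value at the midpoint. By Lemma 1(a,b), the slopes of $u$ on $[0,1]$ differ by a factor of at most $(1+0.544^2/3)^2<5/4$. So at most $5/9$ of the drop of $u$ occurs on the first half of $[X,1]$. The whole drop is at most $u(X)/2$, because $u(1)>1/2$. This proves Eq. (10).

With $X=x^2$, we have $1-F(x)\ge X|\phi'(X)|$ and $1+F(x)\ge\int_X^1|\phi'|$. Multiplying these gives
$$(1-x^2)F'(x)^2\le\tfrac{72}{13}\big(1-F(x)^2\big)\qquad(|x|\le1).$$
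Iterating, $|DF^r|\le C(72/13)^{r/2}$ on $[-p,p]$.

Since $\sigma_n>p$, the map $F^2$ sends a subinterval of each half of $[-p,p]$ monotonically onto $[-p,p]$. Hence $[F^r(x)]^2$ has total variation at least $c\,2^{r/2}$ on $[0,p]$. For any smooth function $q$ we have $\int|Dq|^\alpha\ge(\max|Dq|)^{-\zeta}\int|Dq|$. Therefore
$$E_n^-(r)\ge c\,\big[2(13/72)^\zeta\big]^{r/2}.$$
The bracket exceeds $1$, because $(72/13)^2<2^5$.

*Proof for $\varepsilon<0$.* Let $H=-G_n$ on $[0,1]$, and let $z_0$ be its zero. Since $\sigma_n\le0$, we have $v_n\le z_0$. By the minimum principle there is $z_1$ such that $H'\le1$ on $[0,z_1]$ and $H'\ge1$ on $[z_1,1]$. Since $H'(1)>1.08^2$ and $|H''|\le C$,
$$1-H(y)\ge(1+c)(1-y)\qquad(z_1\le y\le1).$$

Put $y_0=\max(z_0,z_1)$. The map $|G_n|$ sends $[0,y_0]$ into itself. On this interval it is monotone if $y_0=z_0$, and $1$-Lipschitz if $y_0=z_1$. In either case its iterates have variation at most $1$ there.

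Let $y_{i+1}=H^{-1}(y_i)$, so that $1-y_i\le(1+c)^{-i}$. The interval $[y_i,y_{i+1}]$ is carried monotonically into $[0,y_0]$ in $i+1$ steps. So $q_{n,r}$ has variation at most $2$ on each of these intervals, for every $r$. Hölder's inequality gives
$$E_n(r)\le2^\alpha\Big[1+\sum_{i\ge0}(1+c)^{-i\zeta}\Big]\le C.\qquad∎$$

### E. Proof of the Theorem

*Small $s$.* Let $k$ be the least integer with $2^k>\tau$, so that $\delta^k\le(2t)^\nu$. If $s\le s_0$ for a small constant $s_0$, then $\delta^k|\varepsilon|\le c_1$.

In the first sum of Eq. (6), only $r=0$ occurs. In the second sum, substitute $y=\psi_j^r(z)$. Every nonzero term then has the form $\int_A\Phi(z)(2z)^\alpha dz$, where $A$ is one of
$$[0,1],\qquad[0,v_k],\qquad[a_j,1],\qquad[a_j,v_j].$$
These intervals have length at least $c$, and their endpoints have $\mu$-derivative $O(\delta^k)$.

The positive function $\Phi$ has bounded distortion. Equation (7), with $\psi_j^r$ included among the factors, gives $|\partial_\mu\log\Phi|\le C\delta^k$, because the total duration is $\tau<2^k$. The list of terms is finite and independent of $\mu$. Therefore
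$$|\partial_\mu\log M_\mu(t)|\le Ct^\nu\qquad(s\le s_0). \tag{11}$$
Integrating from $\mu_\infty$ proves part 1 for $s\le s_0$, and with it parts 2 and 3 in this range.

*The critical curve.* For $t\le r_0$, continuity gives $M_\mu(t)\asymp1$, which suffices for parts 2 and 3. For $t>r_0$, let $K$ be the largest integer with $\tau_K\ge r_0$. Then $\tau_K<2r_0$ and $2^K\asymp t$. Equations (8) and (9) give $M_{\mu_\infty}(t)\asymp Z_K(\mu_\infty)$. Lemmas 3 and 4 now give $ct^c\le M_{\mu_\infty}(t)\le Ct^C$.

*The range $s>s_0$.* Let $k\le K$ be the largest level with $\delta^k|\varepsilon|\le c_1$, or $k=0$ if there is none. By (R1),
$$0\le n-k\le C,\qquad\tau_k\asymp2^{K-k}\asymp s.$$
Put $Z=Z_k(\mu_\infty)$. Lemma 3 gives $Z\asymp Z_k(\mu)\asymp Z_n(\mu)$. Lemmas 3 and 4 give
$$c\,s^cZ\le M_{\mu_\infty}(t)\le Cs^CZ. \tag{12}$$

Equations (8) and (9) at level $k$ give
$$c\,e^{-Cs}Z\le M_\mu(t)\le Ce^{Cs}Z.$$
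The case $k=n$ occurs only when $n=0$, so that $\varepsilon>0$. There Lemma 5 supplies the lower bound. Dividing by Eq. (12) proves the upper bound in part 2 and the lower bound in part 3. It also proves the other two bounds for bounded $s$, and part 1 for $s_0\le s\le1$.

For large $s$ we have $\tau_n\ge r_0$ and $\tau_n\asymp s$. Equation (8) at level $n$, together with Lemma 5, gives
$$M_\mu(t)\ge c\,e^{cs}Z\quad(\varepsilon>0),\qquad M_\mu(t)\le CZ\quad(\varepsilon<0).$$
Dividing by Eq. (12) completes parts 2 and 3. Since $Z\le C^{n+1}$, the second inequality also shows that $M_\mu$ is bounded in time for $\varepsilon<0$. ∎

The proof of Eq. (11) works for every exponent $\alpha>-1$. It therefore also controls the term $\langle\xi^{-\beta}\rangle$ of the deformed logarithms inside the transition region.

## IV. Conclusions

For $3/5\le\alpha<1$, a range that contains all the exponents reported in [3], the logistic map has the following properties.

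(i) At time $t$, the transition region has width of exact order $t^{-\log_2\delta}$ on each side of $\mu_\infty$. This holds for the averaged Tsallis sensitivity and for every entropy of the two-parameter class. Well inside the region, the relative change of $\langle\xi^\alpha\rangle$ is $O(|\mu-\mu_\infty|\,t^{\log_2\delta})$. The two thresholds estimated in [3] correspond to $s\approx1.3$ and $s\approx2.4$, both of order one.

(ii) For every $\mu>\mu_\infty$, the lower and upper limits of $t^{-1}\log\langle\xi^\alpha\rangle$ are both of order $(\mu-\mu_\infty)^{\ln2/\ln\delta}$. The ordinary Lyapunov exponent is negative in periodic windows, so it follows the Huberman–Rudnick law only as an envelope. The averaged rate follows that law, up to constants, at every such parameter.

(iii) The Feigenbaum point is the only parameter in $(1,2]$ at which these entropies are unbounded and subexponential in time.

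The Theorem compares each curve with the critical one, and it neither assumes nor asserts that the critical curve is exactly linear. The entropy statements refer to the limit of fine partitions. We have not optimized the threshold $3/5$, and we have not determined whether $\mathcal R$ has a limiting scaling function.
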